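\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bxi}{\boldsymbol{\xi}}
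\newcommand{\nablaS}{\nabla_{\!S}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Separation of particle paths in Euler alignment]{Separation of particle paths and global regularity\\ in multi-dimensional Euler alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tadmor's theorem on global strong solutions of the mono-kinetic Euler alignment system with sub-critical data, for symmetric kernels in any dimension. In place of the spectral dynamics of the velocity gradient, we follow the distance between two particles. (i) This distance obeys a scalar linear differential inequality, which propagates the threshold condition and rules out collisions. (ii) One integration then bounds the relative velocity by the distance. The argument constructs the solution without a local existence theory, and it improves the bound on the velocity gradient.
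\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of main results}

The subject of this note is the mono-kinetic Euler alignment system
\begin{equation}\label{eq:EA}
\left\{
\begin{aligned}
&\rho_t+\nabla\cdot(\rho\bu)=0,\\
&\bu_t+\bu\cdot\nabla\bu=\tau\int\phi(\bx,\by)\big(\bu(t,\by)-\bu(t,\bx)\big)\rho(t,\by)\dd\by,
\qquad \bx\in\supp\rho(t,\cdot),
\end{aligned}\right.
\end{equation}
posed on $\Omega=\RR^n$ or $\Omega=\TT^n$ with initial data $(\rho_0,\bu_0)$. It is the continuum version \cite{HT2008} of the Cucker--Smale model \cite{CS2007}. The amplitude $\tau$ is positive, and the communication kernel is of class $C^1$, has bounded gradient, and satisfies
\[
0\leq\phi(\bx,\by)=\phi(\by,\bx)\leq\phi_+ .
\]

Whether solutions stay regular depends on a critical threshold in the initial data \cite{TT2014}. The sharp threshold is known in one dimension \cite{CCTT2016} and for uni-directional flows \cite{LS2022}, and a sufficient one was found in two dimensions in \cite{HT2017}. A threshold valid in every dimension was obtained by Tadmor \cite[Theorem 4.1]{Tad2025}. Our aim is a simpler proof of that theorem.

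\smallskip\noindent
{\bf Notations}. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced matrix norm, and add the subscript $\infty$ for their essential suprema. The smallest eigenvalue of the symmetric gradient is $\lambda_-(\nablaS\bu)$. The \emph{thickness} is $\phi*\rho(t,\bx):=\int\phi(\bx,\by)\rho(t,\by)\dd\by$. The initial mass, energy and velocity fluctuation are
\[
m_0:=\int\rho_0\dd\bx>0,\qquad
\mathcal E_0:=\tfrac12\int\rho_0|\bu_0|^2\dd\bx,\qquad
\delta u_0:=\sup_{\bx,\by\in\supp\rho_0}|\bu_0(\bx)-\bu_0(\by)|.
\]
In a \emph{strong solution}, $\rho(t,\cdot)\in L^1_+$ solves the mass equation weakly, and $\bu$ is bounded and Lipschitz in $(t,\bx)$ on finite time intervals and solves the velocity equation almost everywhere on the support of $\rho$.

\subsection{Strong solutions with sub-critical data}
The three hypotheses are those of \cite{Tad2025}. The first is \emph{uniform thickness},
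\begin{equation}\label{eq:thick}
\phi*\rho(t,\cdot)\geq c_*>0,\qquad t\geq0 .
\end{equation}
It concerns the evolving density, which is defined for all time in \S\ref{sec:Lag} whether or not the solution stays regular; see also Remark \ref{rmk:lifespan}. The second limits the initial amplitudes,
\begin{equation}\label{eq:amp}
(8\alpha_0+4\beta_0)m_0<\tau c_*^2,\qquad
\alpha_0:=|\nabla_\bx\phi|_\infty\,\delta u_0,\quad
\beta_0:=|(\nabla_\bx+\nabla_\by)\phi|_\infty\sqrt{2\mathcal E_0/m_0}.
\end{equation}
The third is the \emph{threshold condition},
\begin{equation}\label{eq:CT}
\lambda_-(\nablaS\bu_0)+\tau\,\phi*\rho_0\geq\eta_c:=\tfrac12\tau c_*\qquad\text{a.e. in }\Omega .
\end{equation}

\begin{theorem}[{\bf Global existence and a uniform Lipschitz bound}]\label{thm:main}
Let $n\geq1$ and $(\rho_0,\bu_0)\in L^1_+\times W^{1,\infty}$, and assume \eqref{eq:thick}--\eqref{eq:CT}. Then \eqref{eq:EA} has a global strong solution, $(\rho(t,\cdot),\bu(t,\cdot))\in L^1_+\times W^{1,\infty}$. For all $t\geq0$ it satisfies
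\begin{equation}\label{eq:bound}
\max_{i,j}|\partial_ju_i(t,\cdot)|_\infty\leq K:=\max\big\{\|\nabla\bu_0\|_\infty,\ \tfrac14\tau c_*\big\},
\end{equation}
and $|\bu(t,\bx)-\bu(t,\by)|\leq K|\bx-\by|$ for $\bx,\by\in\supp\rho(t,\cdot)$.
\end{theorem}

This contains \cite[Theorem 4.1]{Tad2025}. The bound obtained there, \cite[(4.11)]{Tad2025}, is the maximum of $K$ and two further constants: $\tau\phi_+m_0$, and one that is quadratic in the initial vorticity. Metric kernels $\phi(|\bx-\by|)$ have $\beta_0=0$, which gives \cite[Theorem 1.3]{Tad2025}, where the mass is to be normalized to $m_0=1$.

For kernels that decay at infinity, thickness can only be expected near the flock. A short supplement to the proof, given in \S\ref{sec:support}, covers this situation.

\begin{theorem}[{\bf Thickness on the support}]\label{thm:support}
Theorem \ref{thm:main} remains true if \eqref{eq:thick} is assumed only on $\supp\rho(t,\cdot)$.
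\end{theorem}

\subsection{The distance between two particles}
Let $r(t)$ be the distance between two particles, and let $a(t)$ be the mean of $\tau\phi*\rho$ over the segment joining them. Integrating \eqref{eq:CT} along that segment shows that
\[
g:=\dot r+(a-\eta_c)r
\]
is non-negative at $t=0$. We will check that $\dot g+\eta_cg\geq0$, so that $g$ stays non-negative. The dimension plays no role, because transversal motion can only increase $\ddot r$. The Lipschitz bound follows from $g\geq0$ by one integration.

\begin{remark}[{\bf Comparison with earlier proofs}]
The only previous proof of the theorem that we know is the original one. It applies spectral dynamics \cite{LT2002} to the matrix Riccati equation for $\nabla\bu$. It estimates, in turn, the smallest eigenvalue of the symmetric part, the spectral radius of the skew-symmetric part, and the largest eigenvalue of the symmetric part. Existence then rests on a continuation argument, which is left implicit. Here no eigenvalue is differentiated, the vorticity needs no estimate, and the solution is constructed directly.

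Several ingredients are borrowed. The threshold is Tadmor's, and \eqref{eq:adot} below is a two-point form of his identity \cite[(4.6)]{Tad2025}. In one dimension with a metric kernel, $\dot r+ar$ is constant in time. This is the integrated form of the conservation law of \cite{CCTT2016}; Leslie \cite{Les2020} used it to bound the separation of trajectories, and \cite{LLST2022} treats uni-directional flows. Our inequality for $g$ replaces that law in higher dimensions. Solving for the particle paths first and recovering the Eulerian fields afterwards is the approach of Carrillo, Choi and Tadmor \cite{CCT2026}, whose multi-dimensional existence result assumes a large-coupling condition and estimates the gradient of the flow. Choi and Tadmor \cite{CT2026} use the same framework to prove breakdown for super-critical data.
\end{remark}

\section{Lagrangian formulation}\label{sec:Lag}

When $\Omega=\TT^n$, we lift all functions periodically to $\RR^n$ and integrate against $\rho_0$ over one period. Label the particles by their initial positions, $\bp\in\Sigma:=\supp\rho_0$. Their positions $\bX(t,\bp)$ and velocities $\bV(t,\bp)$ are to solve
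\begin{equation}\label{eq:Lag}
\dot\bX(t,\bp)=\bV(t,\bp),\qquad
\dot\bV(t,\bp)=\tau\int\phi\big(\bX(t,\bp),\bX(t,\bz)\big)\big(\bV(t,\bz)-\bV(t,\bp)\big)\rho_0(\bz)\dd\bz,
\end{equation}
with $\bX(0,\bp)=\bp$ and $\bV(0,\bp)=\bu_0(\bp)$. Set $a_+:=\tau\phi_+m_0$. The next lemma is standard (compare \cite[Theorem 1.1]{CCT2026}) and uses none of \eqref{eq:thick}--\eqref{eq:CT}.

\begin{lemma}[{\bf The particle paths}]\label{lem:paths}
System \eqref{eq:Lag} has a unique global solution with $(\bX-\bp,\bV)\in C^1\big([0,\infty);C_b(\Sigma)\big)$. The velocities stay in the closed convex hull of $\bu_0(\Sigma)$, a set of diameter $\delta u_0$, and $\int|\bV|^2\rho_0\leq2\mathcal E_0$.
\end{lemma}

\begin{proof}
As a function of $(\bX-\bp,\bV)\in C_b(\Sigma)$, the right side of \eqref{eq:Lag} is Lipschitz on bounded sets and grows at most linearly. Picard's theorem gives the global solution.

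Fix a vector $\be$, and put $f:=\be\cdot\bV-\sup_\Sigma\be\cdot\bu_0$ and $F(t):=\sup_\Sigma\max\{f,0\}$. By \eqref{eq:Lag}, $\dot f+\big(\tau\int\phi\rho_0\big)f\leq a_+F$, while $f\leq0$ at $t=0$. Hence $F(t)\leq a_+\int_0^tF$, so $F\equiv0$. This proves the claim about the convex hull. Finally, since $\phi$ is symmetric,
\[
\ddt\int|\bV|^2\rho_0=-\tau\iint\phi\,|\bV(t,\bp)-\bV(t,\bz)|^2\rho_0(\bp)\rho_0(\bz)\dd\bp\dd\bz\leq0 .\qedhere
\]
\end{proof}

We define $\rho(t,\cdot)$ as the push-forward of $\rho_0$ by $\bX(t,\cdot)$. It is a measure with support $\bX(t,\Sigma)$. Any strong solution carries its density along the flow of its Lipschitz velocity, and that flow solves \eqref{eq:Lag}. A strong solution therefore has this density for as long as it exists.

\section{Alignment with sub-critical data}

\subsection{Existence of strong solutions}\label{sec:proof}
In terms of $A:=\tau m_0\alpha_0$ and $B:=\tau m_0\beta_0$, the amplitude bound \eqref{eq:amp} reads
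\begin{equation}\label{eq:AB}
2A+B<\eta_c^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix two labels $\bp\neq\bq$ in $\Sigma$, and let
\[
\bxi(t):=\bX(t,\bp)-\bX(t,\bq),\qquad r(t):=|\bxi(t)| .
\]
Steps 1--3 show that $|\dot\bxi|\leq Kr$. Step 4 restates this in Eulerian variables.

\medskip\noindent
{\bf Step 1} (The equation for $\bxi$). Join the two particles by the segment $\bX_s:=\bX(t,\bq)+s\bxi(t)$, $0\leq s\leq1$. For a third label $\bz$, write $\bV=\bV(t,\bz)$ and $\bW:=\bV-\dot\bX_s$, and evaluate $\phi$ and its gradients at $(\bX_s,\bX(t,\bz))$. Set
\[
\av{\,\cdot\,}:=\tau\int_0^1\!\!\int(\,\cdot\,)\,\rho_0(\bz)\dd\bz\dd s,\qquad
a(t):=\av{\phi}=\tau\int_0^1\phi*\rho(t,\bX_s)\dd s .
\]
By \eqref{eq:thick}, $2\eta_c\leq a\leq a_+$. The accelerations of the two particles are the values of $\tau\int\phi\bW\rho_0\dd\bz$ at $s=1$ and $s=0$. Since $\partial_s\bX_s=\bxi$ and $\partial_s\bW=-\dot\bxi$,
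\begin{align}
\ddot\bxi&=\av{\partial_s(\phi\bW)}=-a\dot\bxi+\av{(\nabla_\bx\phi\cdot\bxi)\bW},\label{eq:xi}\\
\dot a&=\av{\nabla_\bx\phi\cdot\dot\bX_s+\nabla_\by\phi\cdot\bV}
=-\av{\nabla_\bx\phi\cdot\bW}+\av{(\nabla_\bx+\nabla_\by)\phi\cdot\bV}.\label{eq:adot}
\end{align}
The velocity $\dot\bX_s$ is a convex combination of two particle velocities, so Lemma \ref{lem:paths} gives $|\bW|\leq\delta u_0$. The same lemma and Cauchy--Schwarz give $\int|\bV|\rho_0\leq\sqrt{2\mathcal E_0m_0}$. Therefore
\begin{equation}\label{eq:two}
|\ddot\bxi+a\dot\bxi|\leq Ar,\qquad|\dot a|\leq A+B .
\end{equation}

\medskip\noindent
{\bf Step 2} (The threshold persists). Let $g:=\dot r+(a-\eta_c)r$. Integrating \eqref{eq:CT} along the initial segment (after mollifying, if $\bu_0$ is only Lipschitz) gives
\[
r\dot r=\big(\bu_0(\bp)-\bu_0(\bq)\big)\cdot(\bp-\bq)\geq(\eta_c-a)r^2\qquad\text{at }t=0,
\]
that is, $g(0)\geq0$. As long as $r>0$, we have
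\begin{equation}\label{eq:convex}
r\dot r=\bxi\cdot\dot\bxi,\qquad r\ddot r=\bxi\cdot\ddot\bxi+|\dot\bxi|^2-\dot r^2\geq\bxi\cdot\ddot\bxi ,
\end{equation}
so $\ddot r+a\dot r\geq-Ar$ by \eqref{eq:two}. Using $a\geq2\eta_c$, \eqref{eq:two} and \eqref{eq:AB}, we find
\begin{equation}\label{eq:g}
\dot g+\eta_cg=\ddot r+a\dot r+\dot ar+\eta_c(a-\eta_c)r\geq(\eta_c^2-2A-B)\,r\geq0 .
\end{equation}
Hence $g\geq0$. In particular $\dot r\geq-a_+r$, so $r$ never vanishes, and $g\geq0$ for all time.

\medskip\noindent
{\bf Step 3} (The Lipschitz bound). With $\mu(t):=\exp\int_0^ta$, the inequality $g\geq0$ says that $\eta_c\mu r\leq\ddt(\mu r)$. By \eqref{eq:AB}, $A/\eta_c\leq\frac12\eta_c\leq K$. Thus \eqref{eq:two} gives
\[
\Big|\ddt(\mu\dot\bxi)\Big|\leq A\mu r\leq K\ddt(\mu r).
\]
Since $|\dot\bxi(0)|\leq Kr(0)$, integration yields $\mu|\dot\bxi|\leq K\mu r$, that is,
\begin{equation}\label{eq:Lip}
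|\bV(t,\bp)-\bV(t,\bq)|\leq K|\bX(t,\bp)-\bX(t,\bq)|,\qquad t\geq0 .
\end{equation}

\medskip\noindent
{\bf Step 4} (The Eulerian fields). By \eqref{eq:Lip}, $e^{-Kt}\leq r(t)/r(0)\leq e^{Kt}$. So $\bX(t,\cdot)$ is bi-Lipschitz, preimages of null sets are null, and $\rho(t,\cdot)\in L^1_+$. Again by \eqref{eq:Lip}, the relation
\begin{equation}\label{eq:u}
\bu\big(t,\bX(t,\bp)\big)=\bV(t,\bp)
\end{equation}
defines a $K$-Lipschitz field on $\supp\rho(t,\cdot)$. We extend it to $\Omega$ by a variant of McShane's formula \cite{McS1934}: with $C:=\sup|\dot\bV|+K\sup|\bV|<\infty$,
\[
u_i(t,\bx):=\min\Big\{u_{0,i}(\bx)+Ct,\ \inf_{\bp\in\Sigma}\big(V_i(t,\bp)+K|\bx-\bX(t,\bp)|\big)\Big\}.
\]
This agrees with \eqref{eq:u} and equals $u_{0,i}$ at $t=0$. It is bounded on finite time intervals, Lipschitz in $t$, and $K$-Lipschitz in $\bx$, which is \eqref{eq:bound}. For every test function $\zeta$,
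\[
\ddt\int\zeta\rho\dd\bx=\int\nabla\zeta(\bX)\cdot\bV\rho_0\dd\bp=\int\nabla\zeta\cdot\bu\,\rho\dd\bx ,
\]
which is the mass equation. Finally, $\bu$ is differentiable at almost every $(t,\bx)$. At each such point of the support, differentiating \eqref{eq:u} in $t$ and using \eqref{eq:Lag} gives the velocity equation.
\end{proof}

The proof of the main theorem is complete. The rest of the note consists of complements.

\begin{remark}[{\bf Thickness during the life span}]\label{rmk:lifespan}
It is enough to assume \eqref{eq:thick} on those intervals $[0,T]$, $T\geq0$, on which the strong solution exists. Indeed, $\phi*\rho$ is uniformly Lipschitz in time, and since \eqref{eq:AB} is strict, \eqref{eq:g} tolerates a fixed small loss in the bound $a\geq2\eta_c$. The proof then extends the solution from $[0,T]$ to $[0,T+\varepsilon]$, with $\varepsilon>0$ independent of $T$.
\end{remark}

\begin{remark}[{\bf More and less regularity}]
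Suppose that $\phi$ and $\bu_0$ have $k\geq1$ bounded continuous derivatives. Each path solves an ordinary differential equation whose coefficients are $C^k$ in space, so $\bX(t,\cdot)$ and $\bV(t,\cdot)$ are $C^k$ in the interior of $\Sigma$. As $\bX(t,\cdot)$ is bi-Lipschitz, the inverse function theorem shows that $\bu(t,\cdot)$ is $C^k$ in the interior of the support. There $\rho(t,\cdot)$ is $C^{k-1}$ if $\rho_0$ is.

In the other direction, Theorem \ref{thm:main} holds for kernels that are merely Lipschitz. Keep the paths fixed and mollify $\phi$ in Step 1. The constants $A$ and $B$ do not increase, and $a$ and the accelerations converge uniformly. So \eqref{eq:two} holds with a Lipschitz function $a$, which is all that Steps 2 and 3 require.
\end{remark}

\subsection{Thickness on the support}\label{sec:support}
There is room to spare in \eqref{eq:g}, because the terms containing $\bW$ in \eqref{eq:xi} and \eqref{eq:adot} partly cancel. With $\be:=\bxi/r$, these identities and \eqref{eq:convex} give
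\begin{equation}\label{eq:sharp}
\ddot r+a\dot r+\dot ar\geq r\av{(\nabla_\bx\phi\cdot\be)(\bW\cdot\be)-\nabla_\bx\phi\cdot\bW}-Br\geq-(A+B)r .
\end{equation}
The last step holds because the expression being averaged is minus the inner product of the components of $\nabla_\bx\phi$ and $\bW$ orthogonal to $\be$.

\begin{proof}[Proof of Theorem \ref{thm:support}]
By Step 4, it suffices to show that $|\dot\bxi|\leq Kr$. Let $\ell:=2\delta u_0/\eta_c$. Whenever $r\geq\ell$, we have $|\dot\bxi|\leq\delta u_0\leq\frac12\eta_cr\leq Kr$.

Now consider a maximal time interval on which $r<\ell$. On its closure, each point $\bX_s$ lies within $\ell/2$ of $\supp\rho(t,\cdot)$. Hence
\[
a\geq2\eta_c-\tau m_0|\nabla_\bx\phi|_\infty\frac\ell2=2\eta_c-\frac A{\eta_c}\geq\frac32\eta_c .
\]
Together with \eqref{eq:sharp}, this gives $\dot g+\eta_cg\geq(\eta_c^2-2A-B)r\geq0$ as long as $r>0$, which is \eqref{eq:g}. At the left endpoint of the interval, either $t=0$, or else $r=\ell$ and $g\geq-\delta u_0+\frac12\eta_c\ell=0$. In both cases $r>0$, $g\geq0$ and $|\dot\bxi|\leq Kr$ there. Steps 2 and 3, started from that endpoint, give $|\dot\bxi|\leq Kr$ on the whole interval.
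\end{proof}

\subsection{The velocity in the vacuum}
As in \cite[(4.1)]{Tad2025}, we have imposed the velocity equation on the support of $\rho$. It can be solved on all of $\Omega$, under the hypotheses of Theorem \ref{thm:main}, provided $\delta u_0$ is measured over all of $\Omega$. To see this, take $\Sigma=\RR^n$ in \eqref{eq:Lag} and repeat the proof. The map $\bX(t,\cdot)$ is a bounded continuous perturbation of the identity, so it is onto by Brouwer's theorem, and \eqref{eq:u} defines $\bu$ everywhere.

\begin{remark}[{\bf The proviso is needed}]
Let $n=2$, $\tau=1$, and let $\rho_0$ be the uniform probability density on the unit disc. Take a smooth metric kernel with $2\leq\phi\leq6$, equal to $6$ at distances up to $4$ and to $2$ at distances beyond $5$. Then $h:=\phi*\rho_0\geq c_*=2$, with $h=6$ for $|\bx|\leq3$ and $h=2$ for $|\bx|\geq6$. Set $\bp=(2,0)$ and
\[
\bu_0(\bx):=\bb(\bx)+100\,\chi(\bx)\min\big\{1,\max\{2x_1-2,0\}\big\}\,(1,0).
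\]
Here $\bb$ is $4$-Lipschitz, is supported in $|\bx-\bp|\leq1$, and equals $-4(\bx-\bp)$ near $\bp$. The cutoff $0\leq\chi\leq1$ is compactly supported, equals $1$ near $\bp$, and has $|\nabla\chi|\leq1/100$. Then $\lambda_-(\nablaS\bu_0)$ is at least $-5$ for $|\bx|\leq3$ and at least $-1$ elsewhere. Also $\bu_0=0$ on the unit disc, so the flock stays at rest and \eqref{eq:thick}--\eqref{eq:CT} hold.

If the velocity equation held in the vacuum, particles there would obey $\ddot\bX=-h(\bX)\dot\bX$. For small $\varepsilon>0$, those starting at $(2,\pm\varepsilon)$ would follow the paths $(2,\pm\varepsilon)+\sigma(t)(100,\mp4\varepsilon)$, where
\[
\dot\sigma=1-\int_0^\sigma h\dd\sigma'\geq1-2\sigma-\tfrac{16}{100}.
\]
They would meet when $\sigma=\frac14$, at a finite time. This is impossible for a Lipschitz velocity field.
\end{remark}

\end{document}
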